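\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}[definition]{\sc Theorem}
\newtheorem{lemma}[definition]{\sc Lemma}
\newtheorem{proposition}[definition]{\sc Proposition}
\newtheorem{remark}[definition]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\slope}{|\partial\varphi|}

\begin{document}

\title{The sharp threshold for global attractors of doubly nonlinear
evolution equations with non-monotone perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\partial\psi(u')+\partial\varphi(u)+\lambda B(u)\ni f$ in a
reflexive Banach space, where $B$ is neither monotone nor a gradient. Akagi
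constructed a global attractor for sufficiently small $\lambda$, under power
growth of $\psi$ and a coercivity condition on $\partial\varphi+\lambda B$.
We dispense with both conditions and show that the attractor exists whenever
$\lambda L_B<\kappa_\psi$. Here $L_B$ is the relative bound of $B$ with
respect to $\partial\varphi$, and $\kappa_\psi$ is a geometric constant of
$\psi$. For every even homogeneous $\psi$ the threshold is optimal, and the
conclusion fails at the endpoint. For the power dissipation in $L^p$, it is
the reciprocal of Franchetti's constant. We also show that, among smooth
spaces of dimension at least three, Akagi's coercivity condition makes the
smallness of $\lambda$ unnecessary exactly in Hilbert spaces. An Allen-Cahn
equation with a gradient-dependent term is treated as an application.
\end{abstract}

\section{Introduction}

Let $V\neq\{0\}$ be a real reflexive Banach space with dual $V^*$, and let
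$\psi$ and $\varphi$ be proper lower semicontinuous convex functions on $V$.
Given an operator $B$ from $D(\partial\varphi)$ into $V^*$, a force
$f\in V^*$ and a parameter $\lambda\ge0$, we write (CP) for the Cauchy
problem
\begin{equation}\label{CP}
 \partial\psi(u'(t))+\partial\varphi(u(t))+\lambda B(u(t))\ni f
 \quad(t>0),\qquad u(0)=u_0\in D(\varphi).
\end{equation}
No monotonicity or potential structure is imposed on $B$.

For $B=0$, the existence theory is classical, and solutions need not be
unique (see \cite{CV}, \cite{Colli}). Their long-time behavior is therefore
described by means of Ball's generalized semiflows \cite{Ball}. Attractors
for doubly nonlinear gradient systems were obtained by Segatti \cite{Seg},
by Schimperna, Segatti and Stefanelli \cite{SSS}, and by Rossi, Segatti and
Stefanelli \cite{RSS}. For non-gradient $B$, the existence of solutions was
studied by \^Otani \cite{Ot} when $\psi$ is quadratic on a Hilbert space, in
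which case $B$ may have relative bound less than one with respect to
$\partial\varphi$. The doubly nonlinear case is treated by Akagi \cite{A1},
by Akagi and Melchionna \cite{AM}, and by Bacho, Emmrich and Mielke
\cite{BEM}. In these three papers $B$ is controlled by the energy and the
norm of $u$, up to a small multiple of $\partial\varphi$ in \cite{A1}.

The closest work to ours, and to our knowledge the strongest result on
attractors for (CP) with non-gradient $B$, is Akagi's paper \cite{A2}. It
assumes a Gelfand triple, $p$-growth of $\psi$, a bound on $B$ as in
\cite{A1}, and the structure condition
\begin{equation}\tag{S1}
 \alpha\big(\varphi(u)+|u|^p\big)\le\la\xi+\lambda B(u),u\ra+C
 \quad\mbox{for all } \xi\in\partial\varphi(u),\ \lambda\in[0,\bar\lambda].
\end{equation}
Its main theorem gives a global attractor for $\lambda\le\lambda_0$, where
$\lambda_0\le\bar\lambda$ is a small positive number. It is natural to ask
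how large $\lambda$ may be, whether (S1) is needed, and whether one can take
$\lambda_0=\bar\lambda$.

We answer the first two questions in terms of the numbers
\begin{align}
 L_B&:=\inf\big\{a\ge0;\ \exists\, b\ge0,\ |B(u)|\le a|\xi|+b
 \mbox{ for all }[u,\xi]\in\partial\varphi\big\},\label{LB}\\
 \kappa_\psi&:=\lim_{R\to\infty}\inf\Big\{\frac{|\xi+\eta|}{|\xi|};\
 \xi\in V^*,\ |\xi|\ge R,\ [v,\eta]\in\partial\psi,\ \la\xi,v\ra\ge0\Big\}.
 \label{kappa}
\end{align}
Thus $\kappa_\psi$ is the smallest relative size of a force that can stop a
large energy gradient $\xi$ from decreasing the energy. We prove that (CP)
generates a generalized semiflow with a global attractor as soon as
$$\lambda L_B<\kappa_\psi$$
(Theorem \ref{T:main}). No pivot space, power growth or structure condition
is required, and the main theorem of \cite{A2} and its corollary are special
cases (Proposition \ref{P:contain}). If $\psi$ is a function of the norm,
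then $\kappa_\psi$ lies in $[1/2,1]$ and depends only on $V$. It equals $1$
in Hilbert spaces and $(1+2/\sqrt3)^{-1/4}=0.825\ldots$ in $L^4(\Omega)$.
For every even homogeneous $\psi$, on every $V$, the conclusion fails at
$\lambda L_B=\kappa_\psi$ (Theorem \ref{T:sharp}). For other $\psi$ we
do not claim optimality.

The answer to the third question depends on the geometry of $V$. For
$\psi=|\cdot|^p/p$, one can take $\lambda_0=\bar\lambda$ in Hilbert spaces,
but in no other space of dimension at least three with a Fr\'echet
differentiable norm (Theorem \ref{T:S1}).

The estimates start from a pointwise inequality (Lemma \ref{L:key}). The
main difficulty is the passage to the limit, because $B(u)$ may be as
singular in time as $\partial\varphi(u)$. We handle it by observing that the
energy decreases wherever such concentration occurs. Three tools are
borrowed: the semi-implicit scheme of \cite{BEM}, the identification of
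limits through Fenchel's inequality as in \cite{MRS}, and the use of
monotonicity in time to obtain convergence of energies as in \cite{A2}.

Section \ref{S:semi} recalls Ball's theory, and Section \ref{S:ass} contains
the assumptions and the computation of $\kappa_\psi$. The semiflow and its
attractor are constructed in Sections \ref{S:flow} and \ref{S:attr}.
Sections \ref{S:sharp} and \ref{S:S1} deal with optimality and with (S1).
In Section \ref{S:app} we enlarge the range of exponents obtained in
\cite{A2} for a generalized Allen-Cahn equation.\\[3mm]
{\bf Notation.} The norms of $V$ and $V^*$ are both written $|\cdot|$, as is
the Lebesgue measure of a set of times. Operators are identified with their
graphs, $\psi^*$ is the convex conjugate of $\psi$, and $p'=p/(p-1)$. The
letters $c$ and $C$ denote positive constants whose values may change.

\section{Generalized semiflows}\label{S:semi}

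A family $\G$ of maps from $[0,\infty)$ into a metric space $X$ is a
\emph{generalized semiflow} if it has the following properties.
\begin{description}
\item[(H1)] Every point of $X$ is the initial value of a member of $\G$.
\item[(H2)] $\G$ is stable under the shifts $u\mapsto u(\cdot+\tau)$,
$\tau\ge0$.
\item[(H3)] $\G$ is stable under concatenation.
\item[(H4)] If $u_n\in\G$ and $u_n(0)\to x$, then a subsequence converges
pointwise on $[0,\infty)$ to some $u\in\G$ with $u(0)=x$.
\end{description}
Put $T(t)D=\{u(t);\ u\in\G,\ u(0)\in D\}$. A \emph{global attractor} is a
compact set $\mathcal A$ such that $T(t)\mathcal A=\mathcal A$ for all
$t\ge0$ and $\sup_{x\in T(t)D}\operatorname{dist}(x,\mathcal A)\to0$ as
$t\to\infty$ for each bounded $D$. We call $\G$ \emph{compact} if every
sequence in $\G$ with bounded initial values has a subsequence which
converges at every $t>0$. We use the following form of Ball's criterion
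(see \cite[\S3]{Ball} or \cite[\S2]{A2}).

\begin{theorem}[Ball]\label{T:Ball}
Let $\G$ be a compact generalized semiflow. Suppose that there is a bounded
set $D_0$ such that, for each bounded $D$, $T(t)D\subset D_0$ for all large
$t$. Then $\G$ has a unique global attractor, and it is the maximal compact
invariant set.
\end{theorem}

\section{Assumptions and the threshold}\label{S:ass}

Set $\slope(u)=\min\{|\xi|;\ \xi\in\partial\varphi(u)\}$, with the value
$\infty$ outside $D(\partial\varphi)$, and $K_R=\{u;\ \slope(u)\le R\}$. Our
assumptions are the following.
\begin{description}
\item[(A)] $\psi$ and $\psi^*$ are finite and bounded on bounded sets.
\item[($\Phi$)] $\varphi\ge0$, the sublevel sets of $\varphi$ are compact in
$V$, and $\varphi(u)/|u|\to\infty$ as $|u|\to\infty$.
\item[(B)] $B:D(\partial\varphi)\to V^*$ is single-valued, its restriction
to each $K_R$ is continuous, and $L_B<\infty$.
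\end{description}
By (A), $\psi$ and $\psi^*$ are continuous and bounded below, and both
$\partial\psi$ and its inverse map bounded sets into bounded sets. The choice
$v=0$ in \eqref{kappa} shows $\kappa_\psi\le1$. Fix $u_*\in D(\varphi)$. On
$K_R$ we have $\varphi(u)\le\varphi(u_*)+R|u-u_*|$, so by ($\Phi$),
\begin{equation}\label{KR}
 \sup_{K_R}\varphi<\infty .
\end{equation}
Since $\partial\varphi$ is demiclosed, $K_R$ is closed. Hence $K_R$ is
compact and $\slope$ is lower semicontinuous.

As in \cite{A2}, the phase space is $X=D(\varphi)$ with the distance
$|u-v|+|\varphi(u)-\varphi(v)|$. Under ($\Phi$), a subset of $X$ is bounded
if and only if $\varphi$ is bounded on it.

\begin{definition}
A solution of {\rm (CP)} is a function $u:[0,\infty)\to X$ with $u(0)=u_0$
such that $u$ and $\varphi(u)$ are absolutely continuous on bounded
intervals, and such that there are strongly measurable $\xi,\eta$ with
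$$\eta\in\partial\psi(u'),\quad\xi\in\partial\varphi(u),\quad
\eta+\xi+\lambda B(u)=f\quad\mbox{a.e. in }(0,\infty).$$
The set of all solutions, with arbitrary $u_0\in X$, is denoted by $\G$.
\end{definition}

These are the strong solutions of \cite{A2}, with the measurability of the
sections made explicit. If $\xi(t)\in\partial\varphi(u(t))$, then
$s\mapsto\varphi(u(s))-\la\xi(t),u(s)\ra$ is minimal at $s=t$. Therefore
\begin{equation}\label{chain}
 \frac d{dt}\varphi(u(t))=\la\xi(t),u'(t)\ra
\end{equation}
at each such $t>0$ where both derivatives exist.

\begin{lemma}\label{L:key}
Assume {\rm (A)}, and let $0\le a<\kappa_\psi$ and $b\ge0$. There exist
$\delta,C_0>0$ and, for each $M>0$, a constant $C_M$, such that
\begin{align}
 \la\xi,v\ra&\le C_0-\delta|\xi||v|,\label{key1}\\
 M(|\xi|+|v|)&\le|\xi||v|+C_M\label{key2}
\end{align}
whenever $[v,\eta]\in\partial\psi$ and $|\xi+\eta|\le a|\xi|+b$.
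\end{lemma}

\begin{proof}
We have $(1-a)|\xi|-b\le|\eta|\le(1+a)|\xi|+b$ and $a<1$. So a bound on
either of $|\xi|$, $|v|$ gives a bound on the other. This proves
\eqref{key2} if $\min\{|\xi|,|v|\}\le2M$, and \eqref{key2} is obvious
otherwise. It also reduces \eqref{key1} to the case of large $|\xi|$.

Choose $\delta\in(0,1)$ with $(a+2\delta)/(1-\delta)<\kappa_\psi$. Suppose
that $|\xi|\ge b/\delta$ and $\la\xi,v\ra>-\delta|\xi||v|$. Take
$\zeta\in V^*$ with $|\zeta|=1$ and $\la\zeta,v\ra=|v|$, and put
$\tilde\xi=\xi+\delta|\xi|\zeta$. Then
$$\la\tilde\xi,v\ra\ge0,\qquad|\tilde\xi|\ge(1-\delta)|\xi|,\qquad
|\tilde\xi+\eta|\le(a+2\delta)|\xi|.$$
By \eqref{kappa}, this is impossible for large $|\xi|$.
\end{proof}

For $\dim V\ge2$, let $k(V)\in[1,2]$ be the supremum of $\|I-P\|$ over all
projections $P$ of rank one and norm one. This constant is familiar from the
study of radial and metric projections (see \cite{Th}, \cite{Fr},
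\cite{Iv}). Franchetti \cite{Fr} proved that on $L^p$ of a nonatomic
standard probability space, $1<p<\infty$, the identity minus the expectation
has norm
$$\Lambda_p=\max_{0<t<1}\big(t^{p-1}+(1-t)^{p-1}\big)^{1/p}
\big(t^{p'-1}+(1-t)^{p'-1}\big)^{1/p'}$$
(see also \cite[\S1]{ShSh}). For instance, $\Lambda_2=1$ and
$\Lambda_4=(1+2/\sqrt3)^{1/4}$.

\begin{proposition}\label{P:value}
Let $\dim V\ge2$ and $\psi(v)=\Psi(|v|)$, where $\Psi:[0,\infty)\to\R$ is
convex, non-decreasing and superlinear. Then {\rm (A)} holds and
$\kappa_\psi=1/k(V)\ge1/2$. In particular, $\kappa_\psi=1$ in Hilbert
spaces, and $\kappa_\psi=1/\Lambda_p$ in $L^p(\Omega)$ for a domain
$\Omega\subset\R^d$.
\end{proposition}

\begin{proof}
Condition (A) is clear. The projections in question are $Pu=\la\zeta,u\ra e$
with $|e|=|\zeta|=\la\zeta,e\ra=1$, and the adjoint of $I-P$ is
$Qg=g-\la g,e\ra\zeta$.

Let $[v,\eta]\in\partial\psi$, $v\ne0$ and $\la\xi,v\ra\ge0$. Then
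$\eta=t\zeta$ for such a pair $(e,\zeta)$, with $e=v/|v|$ and $t\ge0$. For
$g=\xi+\eta$ we have $0\le t\le\la g,e\ra$. So $\xi=g-t\zeta$ lies on the
segment from $g$ to $Qg$, and $|\xi|\le k(V)|g|$. For $v=0$ the quotient in
\eqref{kappa} tends to $1$. Thus $\kappa_\psi\ge1/k(V)$.

Conversely, fix $(e,\zeta)$ and $g$ with $\la g,e\ra>0$ and $Qg\neq0$. For
large $t$, the functional $\eta=t\la g,e\ra\zeta$ belongs to
$\partial\psi(re)$ for some $r>0$. Taking $\xi=tQg$ gives
$\kappa_\psi\le|g|/|Qg|$, and hence $\kappa_\psi\le1/k(V)$.

In a Hilbert space, $P$ is orthogonal. In $L^p(\Omega)$ we have
$\zeta=|e|^{p-2}e$, and $P$ annihilates functions supported in $\{e=0\}$. On
$\{e\ne0\}$, division by $e$ isometrically turns $P$ into the expectation for
the probability measure $|e|^pdx$. Hence $\|I-P\|=\Lambda_p$.
\end{proof}

\section{Global existence and the generalized semiflow}\label{S:flow}

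\begin{theorem}\label{T:flow}
Assume {\rm (A), ($\Phi$), (B)} and $\lambda L_B<\kappa_\psi$. Then, for
every $f\in V^*$, $\G$ is a compact generalized semiflow in $X$.
\end{theorem}

Write $F=f-\lambda B$. Existence, (H4) and compactness will all follow from
the next proposition. In it, $e_n$ plays the role of the energy and $w_n$
that of a piecewise constant interpolant.

\begin{proposition}\label{P:limit}
Assume {\rm (A), ($\Phi$), (B)}, and let $0\le a<\kappa_\psi$ and $b\ge0$.
For $n\in\mathbb N$, let $u_n:[0,n]\to V$ and $e_n:[0,n]\to\R$ be absolutely
continuous, let $w_n,\xi_n,\eta_n$ be strongly measurable, and put
$h_n=\xi_n+\eta_n$. Suppose that
\begin{enumerate}
\item[\rm (P1)] $\varphi(u_n)\le e_n$ on $[0,n]$, $\sup_ne_n(0)<\infty$, and
$\int_0^n|e_n-\varphi(w_n)|\,dt\le1/n$;
\item[\rm (P2)] $\eta_n\in\partial\psi(u_n')$,
$\xi_n\in\partial\varphi(w_n)$, $e_n'\le\la\xi_n,u_n'\ra$ and
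$|w_n-u_n|\le1/n$ a.e.;
\item[\rm (P3)] $|h_n|\le a|\xi_n|+b$ a.e., and $|h_n-F(w_n)|\le1/n$ a.e. on
$\{|\xi_n|\le n\}$.
\end{enumerate}
Then, along a subsequence, $u_n$ converges in $V$ to some $u$, locally
uniformly on $[0,\infty)$, and $e_n(t)\to\varphi(u(t))$ for every $t>0$. If
also $e_n(0)\to\varphi(u(0))$, then $u\in\G$.
\end{proposition}

\begin{proof}
{\it Step 1: compactness.} By \eqref{key1}, for $T\le n$,
\begin{equation}\label{apriori}
 e_n'\le\la\xi_n,u_n'\ra\le C_0\ \mbox{ a.e.},\qquad
 e_n(T)+\delta\int_0^T|\xi_n||u_n'|\,dt\le e_n(0)+C_0T .
\end{equation}
By \eqref{key2} and (P3), the sequences $(u_n')$, $(\xi_n)$ and $(\eta_n)$
are bounded in $L^1$ and uniformly integrable on each $(0,T)$. The values of
$u_n$ on $[0,T]$ lie in a fixed sublevel set of $\varphi$. Apply the theorems
of Ascoli and Dunford (see \cite[IV.2]{DU}) and a diagonal argument. Along a
subsequence, $u_n\to u$ locally uniformly, $u$ is locally absolutely
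continuous, and
$$u_n'\rightharpoonup u',\quad\xi_n\rightharpoonup\xi,\quad
\eta_n\rightharpoonup\eta\qquad\mbox{weakly in $L^1$ on each }(0,T).$$
For $z\in D(\varphi)$ and bounded measurable $E\subset(0,\infty)$, Fatou's
lemma gives $\int_E(\varphi(u)+\la\xi,z-u\ra)\,dt\le|E|\varphi(z)$. The graph
of $\varphi$ is separable by ($\Phi$), so $\xi\in\partial\varphi(u)$ a.e.

{\it Step 2: the energy.} Choose bounded Lipschitz functions
$0\le\rho_k\uparrow\slope$ on $V$. By weak lower semicontinuity,
$$\int_0^T\rho_k(u)|u'|\,dt\le\liminf_n\int_0^T\rho_k(w_n)|u_n'|\,dt
\le\liminf_n\int_0^T|\xi_n||u_n'|\,dt .$$
Hence $\slope(u)|u'|\in L^1(0,T)$. For a lower semicontinuous convex function,
$\slope$ is a strong upper gradient
\cite[Theorem 1.2.5 and Proposition 1.4.4]{AGS}; that is,
$$|\varphi(u(t))-\varphi(u(s))|\le\int_s^t\slope(u)|u'|\,d\tau
\quad\mbox{for }0<s<t.$$
So $\varphi(u)$ is locally absolutely continuous on $(0,\infty)$. By
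\eqref{chain}, its derivative is $\la\xi,u'\ra$, which belongs to $L^1(0,T)$.

Since $|\varphi(w_n)-\varphi(u)|\le(|\xi_n|+|\xi|)|w_n-u|$, (P1) gives
$e_n\to\varphi(u)$ in $L^1(0,T)$, and a.e.\ along a further subsequence. The
functions $e_n(t)-C_0t$ are non-increasing and their a.e.\ limit is
continuous on $(0,\infty)$. Therefore $e_n(t)\to\varphi(u(t))$ for every
$t>0$.

{\it Step 3: the perturbation.} The set of $t\in(0,T)$ where $|\xi_n|>M$ or
$|\xi|>M$ has measure at most $C/M$. Outside it, $w_n$ and $u$ lie in the
compact set $K_M$, on which $F$ is uniformly continuous. By (P3),
$h_n\to h:=F(u)$ in measure on $(0,T)$. By uniform integrability the
convergence holds in $L^1$, so $\xi+\eta=F(u)$ a.e.

{\it Step 4: the dissipation.} Fix an interval $I=(s,T)$ with $s>0$. Since
$(u_n')$ is bounded in $L^1$, the product $|h_n-h||u_n'|$ tends to $0$ in
measure. Choose $E_n\subset I$ with $|I\setminus E_n|\to0$ such that the
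supremum of this product on $E_n$ tends to $0$. Let
$G_M=\{t\in I;\ |h(t)|\le M\}$. On $G_M\cap E_n$ we use Fenchel's identity
$$\la\xi_n,u_n'\ra=\la h_n,u_n'\ra-\psi(u_n')-\psi^*(\eta_n),$$
and on the rest of $I$ we use the one-sided bound in \eqref{apriori}. This
gives
$$e_n(T)-e_n(s)\le\int_{G_M\cap E_n}
\big(\la h,u_n'\ra-\psi(u_n')-\psi^*(\eta_n)\big)dt
+C_0|I\setminus G_M|+o(1).$$
By uniform integrability, $1_{E_n}u_n'\rightharpoonup u'$ and
$1_{E_n}\eta_n\rightharpoonup\eta$ in $L^1$. The integral functionals of
$\psi$ and $\psi^*$ are weakly lower semicontinuous, and $h$ is bounded on
$G_M$. By Step 2, we obtain in the limit
$$\int_I\la\xi,u'\ra\,dt\le\int_{G_M}
\big(\la h,u'\ra-\psi(u')-\psi^*(\eta)\big)dt+C_0|I\setminus G_M| .$$
Since $h=\xi+\eta$, this reads
$$\int_{G_M}\big(\psi(u')+\psi^*(\eta)-\la\eta,u'\ra\big)dt
\le\int_{I\setminus G_M}\big(C_0-\la\xi,u'\ra\big)dt .$$
The integrand on the left is non-negative, and the right side tends to $0$ as
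$M\to\infty$. Thus $\eta\in\partial\psi(u')$ a.e.

Finally, if $e_n(0)\to\varphi(u(0))$, then
$\varphi(u(t))\le\varphi(u(0))+C_0t$. By lower semicontinuity, $\varphi(u)$
is continuous at $0$. By Step 2 it is absolutely continuous on each $[0,T]$,
and so $u\in\G$.
\end{proof}

\begin{lemma}\label{L:ext}
Let $Z\subset V$ be closed and let $\rho:V\to[0,\infty]$ be lower
semicontinuous. Every continuous $F_0:Z\to V^*$ with $|F_0|\le\rho$ has a
continuous extension to $V$ satisfying the same bound.
\end{lemma}

\begin{proof}
Assign to $u$ the set $\{F_0(u)\}$ if $u\in Z$, and the set
$\{g;\ |g|\le\rho(u)\}$ otherwise. This multifunction is lower
semicontinuous with nonempty closed convex values. By Michael's theorem
\cite{Mi}, it has a continuous selection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flow}]
Choose $a\in[0,\kappa_\psi)$ and $b$ such that $|F|\le a\slope+b$.
Conditions (H2) and (H3) are clear. A sequence in $\G$ with bounded initial
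values satisfies (P1)--(P3) with $w_n=u_n$ and $e_n=\varphi(u_n)$. This gives
(H4) and compactness.

To prove (H1), fix $u_0\in X$ and $n\in\mathbb N$. By Lemma \ref{L:ext},
there is a continuous $F_n:V\to V^*$ with $F_n=F$ on $K_n$ and
$|F_n|\le a\min\{\slope,n\}+b$. Let $\tau=n/J$ with $J\in\mathbb N$. Put
$U_0=u_0$, and for $1\le k\le J$ let $U_k$ minimize
$$U\mapsto\tau\psi\big((U-U_{k-1})/\tau\big)+\varphi(U)-\la F_n(U_{k-1}),U\ra .$$
Set $v_k=(U_k-U_{k-1})/\tau$. Since $\psi$ is continuous, there are
$\eta^k\in\partial\psi(v_k)$ and $\xi^k\in\partial\varphi(U_k)$ with
$\xi^k+\eta^k=F_n(U_{k-1})$. Lemma \ref{L:key}, applied with $(0,an+b)$ in
place of $(a,b)$, gives
$$\varphi(U_k)-\varphi(U_{k-1})\le\tau\la\xi^k,v_k\ra
\le\tau\big(C-c|\xi^k||v_k|\big),$$
with constants depending on $n$ but not on $\tau$. Consequently
$$\max_k\varphi(U_k),\qquad\sum_k\tau|\xi^k||v_k|,\qquad
\sum_k|\varphi(U_k)-\varphi(U_{k-1})|$$
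are bounded independently of $\tau$. In particular, all $U_k$ lie in a fixed
compact set. By \eqref{key2}, $|U_k-U_{k-1}|\le(C+\tau C_M)/M$ for every $M$.
We can therefore fix $\tau$ so small that, for all $k$,
$$|U_k-U_{k-1}|\le\frac1n,\quad|F_n(U_k)-F_n(U_{k-1})|\le\frac1n,\quad
\tau\sum_i|\varphi(U_i)-\varphi(U_{i-1})|\le\frac1n .$$
Let $u_n$ and $e_n$ be the piecewise affine interpolants of $U_k$ and
$\varphi(U_k)$. On $((k-1)\tau,k\tau]$, put
$(w_n,\xi_n,\eta_n)=(U_k,\xi^k,\eta^k)$. Then (P1)--(P3) hold with $b+1$ in
place of $b$; note that $|\xi^k|\le n$ implies $F_n(U_k)=F(U_k)$. Since
$u_n(0)=u_0$ and $e_n(0)=\varphi(u_0)$, Proposition \ref{P:limit} yields a
solution starting from $u_0$.
\end{proof}

\section{Existence of global attractors}\label{S:attr}

We can now prove the main result.

\begin{theorem}\label{T:main}
Assume {\rm (A), ($\Phi$), (B)} and $\lambda L_B<\kappa_\psi$, and let
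$f\in V^*$. Then there is $E\ge0$ such that every $u\in\G$ satisfies
\begin{equation}\label{diss}
 \varphi(u(t))\le\max\{E,\ \varphi(u(0))-t\}\quad\mbox{for all }t\ge0 .
\end{equation}
The generalized semiflow $\G$ has a unique global attractor in $X$, and it is
the maximal compact invariant set.
\end{theorem}

\begin{proof}
By \eqref{chain}, \eqref{key1} and \eqref{key2}, every solution satisfies
$\frac d{dt}\varphi(u)\le C-\delta|\xi|$ a.e., with constants independent of
$u$. Put $R=(C+1)/\delta$ and $E=\sup_{K_R}\varphi$, which is finite by
\eqref{KR}. Where $\varphi(u)>E$, we have $|\xi|>R$ and so
$\frac d{dt}\varphi(u)\le-1$. This proves \eqref{diss}. Now apply Theorems
\ref{T:flow} and \ref{T:Ball}.
\end{proof}

For the equation $u_t-\Delta u=\lambda u$ in $L^2(\Omega)$ with Dirichlet
conditions, discussed in \cite[Remark 5.5]{A2}, $1/L_B$ is the first
eigenvalue $\lambda_1$. So Theorem \ref{T:main} gives the exact range
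$\lambda<\lambda_1$.

To compare our theorem with \cite[Theorem 5.1]{A2}, we recall the hypotheses
of the latter. There $V\hookrightarrow H\hookrightarrow V^*$ is a Gelfand
triple, $1<p<\infty$, $0\le\lambda\le1$ and $\varphi,\psi\ge0$. The operator
$B$ is allowed to be multi-valued, with $D(\partial\varphi)\subset D(B)$.
Besides (S1), with $\alpha>0$ and $\bar\lambda\in(0,1]$, one assumes the
following.
\begin{description}
\item[(A1), (A2)] $C_1|v|^p\le\psi(v)+C_2$ with $C_1>0$, and
$|\eta|^{p'}\le C_3\psi(v)+C_4$ for $[v,\eta]\in\partial\psi$.
\item[($\Phi$1)] Subsets of $D(\partial\varphi)$ on which $|u|_H+\varphi(u)$
is bounded are bounded in a reflexive space compactly embedded in $V$.
\item[(B1)$_\varepsilon$] For a sufficiently small $\varepsilon>0$, and for
all $[u,\xi]\in\partial\varphi$ and $g\in B(u)$,
$$|g|^{p'}\le\varepsilon|\xi|^{\min\{2,p'\}}+c_\varepsilon(\varphi(u)+|u|^p+1).$$
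\item[(B2)] Let $u_n\to u$ in $C([0,S];V)$. Suppose that $\varphi(u_n)$,
$u_n'$ and some sections of $\partial\varphi(u_n)$ are bounded in $L^\infty$,
$L^p(0,S;H)$ and $L^{\min\{2,p'\}}(0,S;V^*)$, respectively. Then every
sequence of sections of $B(u_n)$ which converges weakly in $L^{p'}(0,S;V^*)$
converges strongly, and its limit is a section of $B(u)$.
\item[(B3)] $B$ has convex values, and it has measurable sections along
curves with the regularity of solutions.
\end{description}
In \cite[Corollary 5.6]{A2}, the smallness of $\lambda$ is removed under the
stronger condition (B1). It requires (B1)$_\varepsilon$ for every
$\varepsilon>0$, with $\varphi(u)+|u|^p$ raised to a power $r_\varepsilon<1$.

\begin{proposition}\label{P:contain}
The hypotheses of {\rm \cite[Theorem 5.1]{A2}} imply {\rm (A), ($\Phi$), (B)}
and $\kappa_\psi\ge\theta/(1+\theta)>0$, where
$\theta=C_1^{1/p}C_3^{-1/p'}$. Under {\rm (B1)}, moreover, $L_B=0$.
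\end{proposition}

\begin{proof}
We use a standard fact: if the subdifferential of a proper lower
semicontinuous convex function on a reflexive space maps bounded sets into
bounded sets, then the function is finite and bounded on bounded sets. It
applies to $\psi$, by (A2) and the inequality
$\psi(v)\le\psi(v_*)+|\eta||v-v_*|$ with a fixed $v_*\in D(\psi)$. By (A1),
$\psi^*$ is also bounded on bounded sets. So (A) holds.

On $\partial\psi$ we have
$\theta|\eta||v|\le\psi(v)+C\le\la\eta,v\ra+C$. If $\la\xi,v\ra\ge0$, it
follows that $\theta|\eta|\le|\xi+\eta|+C$; this is trivial for $|v|\le1$.
Thus $|\xi|\le(1+1/\theta)|\xi+\eta|+C$, which is the bound on $\kappa_\psi$.

Condition (S1) with $\lambda=0$ and Young's inequality give
\begin{equation}\label{PL}
 \varphi(u)+|u|^p\le C(|\xi|^{p'}+1)\quad\mbox{for }[u,\xi]\in\partial\varphi .
\end{equation}
By the fact above, $\varphi^*$ is bounded on bounded sets, so $\varphi$ is
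superlinear. By the Br\o ndsted-Rockafellar theorem, $D(\partial\varphi)$ is
dense in $X$. Hence ($\Phi$1) implies that the sublevel sets are compact.

Fix $u\in D(\partial\varphi)$ and $g^1,g^2\in B(u)$. Apply (B2) to
$u_n\equiv u$ and to sections which oscillate more and more rapidly between
$g^1$ and $g^2$. They converge weakly, hence strongly, and so $g^1=g^2$.
Thus $B$ is in fact single-valued on $D(\partial\varphi)$. By
(B1)$_\varepsilon$ and \eqref{PL}, $L_B<\infty$, and (B1) gives $L_B=0$.
Finally, (B2) applied to functions constant in time shows that $B$ is
continuous on each $K_R$.
\end{proof}

\section{Optimality of the threshold}\label{S:sharp}

\begin{theorem}\label{T:sharp}
Let $\psi$ satisfy {\rm (A)} and be even and positively homogeneous of degree
$p>1$. Then there exist $\varphi$ and $B$ satisfying {\rm ($\Phi$), (B)} and
$L_B\le\kappa_\psi$ with the following property. For $\lambda=1$, $f=0$ and
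every $R>0$, {\rm (CP)} has a solution with $|u(t)|\ge R$ for all $t\ge0$.

Consequently, given $L\ge0$, {\rm (CP)} has a global attractor for all
$\varphi,B,f,\lambda$ with {\rm ($\Phi$), (B)} and $\lambda L_B\le L$ if and
only if $L<\kappa_\psi$.
\end{theorem}

In this section $\lambda=1$, $f=0$ and $\{r\}:=|r|^{p-2}r$. The hypotheses
imply $c|v|^p\le\psi(v)\le C|v|^p$ and
$\partial\psi(sv)=\{s\}\partial\psi(v)$ for $s\in\R$. They also give
\begin{equation}\label{Euler}
 |\eta|\le C|v|^{p-1},\qquad\la\eta,v\ra=p\psi(v)\ge c|\eta||v|
 \qquad\mbox{for }[v,\eta]\in\partial\psi .
\end{equation}
We begin with a planar example just above the threshold.

\begin{lemma}\label{L:plane}
Let $\kappa_\psi<L<1$. There exist a plane $W\subset V$, a $p$-homogeneous
$\varphi$ satisfying {\rm ($\Phi$)} with $D(\varphi)=W$, and continuous maps
$B_0,B_1:W\to V^*$ with $|B_i|\le L\slope$, such that
\begin{enumerate}
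\item[\rm (i)] for $B=B_0$ there is a solution $e^tv_0$ with $v_0\ne0$;
\item[\rm (ii)] for $B=B_1$ there is a solution which is bounded, stays away
from $0$, and has a bounded section $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kappa}, there are $[v_0,\eta_0]\in\partial\psi$ and $\xi_0$ with
$\la\xi_0,v_0\ra\ge0$ and $|\xi_0+\eta_0|<L|\xi_0|$. Since $L<1$, we have
$\eta_0\neq0$, so $v_0\ne0$ and $m:=\la\eta_0,v_0\ra>0$. After perturbing
$\xi_0$ and rescaling the triple, we may assume $\la\xi_0,v_0\ra=1$.

Choose a unit vector $w$ with $\la\xi_0,w\ra=|\xi_0|$. Then
$\la\eta_0,w\ra\le(L-1)|\xi_0|<0$. Comparing the signs of $\xi_0$ and
$\eta_0$ on $v_0$ and $w$, we see that these vectors span a plane $W$. Take
$\ell\in V^*$ with $\la\ell,v_0\ra=0$ and $\la\ell,w\ra=1$. On $W$ we use the
coordinates $x=\la\xi_0,u\ra$, $y=\la\ell,u\ra$, and we set
$$\varphi(u)=\frac{|x|^p+|y|^p}p,\qquad
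B_0(u)=-\Big(\{x\}+\frac{\{y\}}{|\xi_0|}\Big)(\xi_0+\eta_0).$$
Let $\varphi=\infty$ outside $W$. Then $\xi\in\partial\varphi(u)$ if and only
if $\xi=\{x\}\xi_0+\{y\}\ell$ on $W$. For such $\xi$,
$B_0(u)=-\la\xi,w\ra(\xi_0+\eta_0)/|\xi_0|$, and so $|B_0(u)|\le L|\xi|$.
The function $e^tv_0$ is a solution, with $\xi=e^{(p-1)t}\xi_0$ and
$\eta=e^{(p-1)t}\eta_0$. This proves (i).

Put $B_1(u)=\chi(\varphi(u))B_0(u)$, where $\chi$ is continuous,
$0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Since $B_1$
is bounded, Theorem \ref{T:main} gives a bounded solution $u$ with
$u(0)=v_0$. The restriction of $\eta=-\xi-B_1(u)$ to $W$ is bounded. By
\eqref{Euler}, $u'$ is bounded, and hence so are $\eta$ and $\xi$.

It remains to show that $u$ stays away from $0$. While $\varphi(u)\le1$,
evaluation at $v_0$ and $w$ shows that, on $W$,
$$\eta=\big(\{x\}+a_1\{y\}\big)\eta_0+b_1\{y\}\ell,\qquad
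a_1=\frac{1+m}{m|\xi_0|},\quad b_1=-\frac{\la\eta_0,w\ra}{m|\xi_0|}>0 .$$
Define $s$ by $\{s\}=\{x\}+a_1\{y\}$. Since
$[sv_0,\{s\}\eta_0]\in\partial\psi$, monotonicity gives
$$0\le\la\eta-\{s\}\eta_0,\ u'-sv_0\ra=b_1\{y\}y' .$$
So $|y|$ does not decrease. Next put $z=\la\eta_0,u\ra=mx+O(|y|)$, and
consider the cone $M|y|\le|z|$ with $M$ large. There $s$, $x$ and $z$ have
the same sign, and $|y|^{p-1}\le CM^{1-p}|s|^{p-1}\le CM^{1-p}|\eta|$. By
\eqref{Euler}, for a large fixed $M$,
$$\{s\}z'=\la\eta,u'\ra-b_1\{y\}y'\ge(c-CM^{1-p})|\eta||u'|\ge0 .$$
Hence the norm $\max\{|z|,M|y|\}$ on $W$ does not decrease along $u$ while
$\varphi(u)\le1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Suppose first that $\kappa_\psi=1$. Take $e,\zeta$ with
$|e|=|\zeta|=\la\zeta,e\ra=1$. Put $\varphi(xe)=x^2/2$, $\varphi=\infty$
outside $\R e$, and $B(xe)=-x\zeta$. Then $L_B=1$, and every point of $\R e$
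is an equilibrium.

Now let $\kappa_\psi<1$, and choose $1>L_n\downarrow\kappa_\psi$ with
$L_n>\kappa_\psi$. Let $(W_n,\varphi_n,B_n,u_n)$ be given by Lemma
\ref{L:plane}(ii) for $L=L_n$. We glue these examples at separated scales.
Two scalings are available: for $\mu,c>0$, the function $\mu u_n$ is a
solution for $(\varphi_n,\mu^{p-1}B_n(\cdot/\mu))$, and $u_n(c^{1/(p-1)}t)$
is a solution for $(c\varphi_n,cB_n)$.

Let $A_n\subset W_n\setminus\{0\}$ be the closure of the orbit of $u_n$, and
let $r_n=\min_{A_n}\varphi_n>0$. Let $M_n$ bound the section $\xi$ of $u_n$,
and also $|\partial\varphi_n|$ near $A_n$ in $W_n$. The function
$$\Phi_n(u)=\inf_{z\in W_n}\big(\varphi_n(z)+M_n|u-z|\big)-\frac{r_n}2$$
is convex and Lipschitz on $V$, and $\Phi_n(u)\le M_n|u|-r_n/2$. Moreover,
\begin{equation}\label{env}
 \Phi_n(u)=\varphi_n(u)-\frac{r_n}2,\quad\xi\in\partial\Phi_n(u)
 \qquad\mbox{if }[u,\xi]\in\partial\varphi_n,\ |\xi|\le M_n .
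\end{equation}
In particular, $\Phi_n>0$ on $A_n$. The first scaling multiplies $r_n/M_n$ by
$\mu$. We may therefore choose, inductively, scalings and radii
$0<\rho_0<\rho_1<\cdots\to\infty$ such that
$$\Phi_n\le0\ \mbox{ on }\{|u|\le\rho_{n-1}\},\qquad
A_n\subset S_n:=\{\rho_{n-1}<|u|<\rho_n\}.$$

The closed convex hull of $\bigcup_n\{u\in W_n;\ |u|\le1/n\}$ is compact. The
square $\varphi_0$ of its gauge satisfies ($\Phi$) and is finite on each
$W_n$. Choose $c_n>0$ inductively so that $c_n\Phi_n$ is strictly larger than
$\varphi_0,c_1\Phi_1,\dots,c_{n-1}\Phi_{n-1}$ on $A_n$, and set
$$\varphi=\sup\{\varphi_0,c_1\Phi_1,c_2\Phi_2,\dots\}.$$
Then ($\Phi$) holds. Near $A_n$ in $W_n$ we have
$\varphi=c_n\Phi_n=c_n(\varphi_n-r_n/2)$. Consequently,
\begin{equation}\label{incl}
 c_n\partial\Phi_n(u)\subset\partial\varphi(u)\subset c_n\partial\varphi_n(u)
 \quad\mbox{for }u\in A_n .
\end{equation}
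The second inclusion gives $|c_nB_n|\le L_n\slope$ on $A_n$. By Lemma
\ref{L:ext}, $c_nB_n|_{A_n}$ extends to a bounded continuous map on $V$ which
vanishes outside $S_n$ and whose norm is at most $L_n\slope$. Let $B$ be the
sum of these extensions, which is locally finite. For each $n$, the map $B$
is bounded on $\{|u|\le\rho_{n-1}\}$, and $|B|\le L_n\slope$ elsewhere. Hence
$L_B\le\kappa_\psi$.

By \eqref{env} and \eqref{incl}, $u_n(c_n^{1/(p-1)}t)$ solves (CP) for
$(\varphi,B)$, and it remains in $S_n$ for all time. So no bounded set
attracts all solutions. Together with Theorem \ref{T:main}, this also proves
the last assertion.
\end{proof}

\section{The role of the structure condition}\label{S:S1}

In this section we return to the setting of \cite{A2}, as recalled in
Section \ref{S:attr}, and take $\psi(v)=|v|^p/p$.

\begin{theorem}\label{T:S1}
\begin{enumerate}
\item[\rm (i)] Suppose that the norm of $V$ comes from an inner product. Then,
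under the hypotheses of {\rm \cite[Theorem 5.1]{A2}}, the global attractor
exists for every $\lambda\in[0,\bar\lambda]$.
\item[\rm (ii)] Suppose that $\dim V\ge3$, and that the norm of $V$ is
Fr\'echet differentiable away from $0$ but does not come from an inner
product. Then there exist $\varphi$ and $B$ satisfying those hypotheses with
$\bar\lambda=1$ such that, for $\lambda=1$ and $f=0$, {\rm (CP)} has
arbitrarily large periodic solutions. In particular, there is no global
attractor.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm (i)}]
By \cite[Theorem 4.1]{A2}, $\G$ is a generalized semiflow for every
$\lambda\in[0,1]$. Let $u\in\G$. Testing the equation with $u'$ and using
(B1)$_\varepsilon$ gives, as in \cite[(4.3)]{A2},
$$\frac d{dt}\varphi(u)+c|u'|^p\le C\big(\varphi(u)+|u|^p+1\big).$$
Testing it with $u$ and using (S1) gives
\begin{equation}\label{testu}
 \frac\alpha2\big(\varphi(u)+|u|^p\big)\le-|u'|^{p-2}(u',u)_V+C .
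\end{equation}
In particular, $\varphi(u)\le C|u'|^{p-1}|u|+C$. By Young's inequality,
\begin{equation}\label{testv}
 \frac d{dt}\varphi(u)+\varphi(u)+c_*|u'|^p\le C_*\big(|u|^p+1\big)
\end{equation}
with some $c_*,C_*>0$. By \eqref{testu}, there is $r>0$ such that
$|u'|^{p-2}(u',u)_V\le-\frac\alpha4|u|^p$ whenever $|u|\ge r$. At such times,
$q:=|u'|/|u|\ge q_0:=(\alpha/4)^{1/(p-1)}$ and
$$\frac d{dt}|u|^p\le-\frac{p\alpha}4\,q^{2-p}|u|^p .$$
Choose $K\ge1$ so large that $c_*q^p+K\frac{p\alpha}4q^{2-p}\ge C_*+1$ for all
$q\ge q_0$. When $|u|<r$, we use instead
$K\frac d{dt}|u|^p\le Kpr^{p-1}|u'|\le c_*|u'|^p+C$. In both cases
\eqref{testv} yields
$$\frac d{dt}\big(\varphi(u)+K|u|^p\big)+\varphi(u)+|u|^p\le C .$$
So there is a bounded absorbing set, and solutions with bounded initial
values have uniformly bounded energy. Along such solutions,
(B1)$_\varepsilon$ gives $|F(u)|\le\varepsilon^{1/p'}|\xi|+b$ for some $b$,
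and $\varepsilon<1=\kappa_\psi$. By Propositions \ref{P:contain} and
\ref{P:limit}, $\G$ is compact. Theorem \ref{T:Ball} now applies.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Since the parallelogram law fails in $V$, there is a three-dimensional
subspace $W$ which is not Euclidean. The derivative $d\psi:V\to V^*$ is
continuous and odd. For $z\in W\setminus\{0\}$, consider the open cone
$$\mathcal C(z)=\{v\in W;\ \la d\psi(v),z\ra<0\}.$$

{\it Step 1: some $\mathcal C(z)$ lies in no half-space.} Suppose that
$\mathcal C(z)\subset\{\ell\le0\}$ for a linear form $\ell\ne0$ on $W$. By
openness and oddness, $\la d\psi(v),z\ra=0$ for all $v\in\ker\ell$. This means
that $|v+tz|\ge|v|$ for all $v\in\ker\ell$ and $t\in\R$. James \cite{Ja}
proved that a normed space of dimension at least three is Euclidean if every
$z$ admits a hyperplane with this property. Hence there is a unit vector $z$
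such that $\mathcal C:=\mathcal C(z)$ lies in no closed half-space.

{\it Step 2: a closed curve with velocity in $\mathcal C$.} By monotonicity
of $d\psi$, the cone $\mathcal C$ is star-shaped with respect to $-z$, and so
it is connected. Take a smooth loop $\beta:\R/\mathbb Z\to\mathcal C$ through
finitely many points whose convex hull has $0$ in its interior. We now argue
as in the theory of convex integration \cite{Gr}. The integrals
$\int_0^1m\beta\,dt$, with $m$ smooth, periodic and positive, form a convex
cone whose closure contains those points. This cone is dense in $W$, and
hence equals $W$. Choose $m$ with $\int_0^1m\beta\,dt=0$. Then
$\gamma(t)=\int_0^tm\beta\,ds$ is a closed curve with $\gamma'\in\mathcal C$.

By Whitney's theorem, embeddings are $C^1$-dense among smooth closed curves
in $\R^3$ (see \cite[Chap.~2]{Hi}). So we may assume that $\gamma$ is
embedded. For small $\epsilon>0$, the curve $y=z+\epsilon\gamma$ satisfies
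\begin{equation}\label{loop}
 \frac34<|y|<\frac54,\qquad\la d\psi(y'),y\ra<0 .
\end{equation}

{\it Step 3: the perturbation.} Let $\varphi$ be any $p$-homogeneous function
with $\varphi\ge c|\cdot|^p$ which satisfies ($\Phi$1) and admits a
continuous section $\hat\xi:W\to V^*$ of $\partial\varphi$. For example, take
$\varphi=\psi$ on $W$, $\varphi=\infty$ elsewhere, and $\hat\xi=d\psi$. On
the image $\Gamma$ of $y$, define
$$G(y(t))=-d\psi(y'(t))-\hat\xi(y(t)).$$
Extend $G$ to a bounded continuous map on $V$ by Lemma \ref{L:ext}. Recall
that $\la\xi,u\ra=p\varphi(u)$ on $\partial\varphi$. By \eqref{loop} and
compactness, there is $\nu\in(0,p)$ such that
$(p-\nu)\varphi(u)+\la G(u),u\ra>0$ on $\Gamma$. By lower semicontinuity,
this inequality holds on an open set $O$ with
$\Gamma\subset O\subset\{3/4<|u|<5/4\}$. Let $\chi:V\to[0,1]$ be continuous,
with $\chi=1$ on $\Gamma$ and $\chi=0$ outside $O$, and put
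$$B(u)=\sum_{n\ge0}2^{n(p-1)}(\chi G)(2^{-n}u).$$
The terms have disjoint supports. So $B$ is continuous on $V$ and
$|B(u)|\le C|u|^{p-1}$, which gives (B1)$_\varepsilon$, (B2) and (B3).
Furthermore,
$$\la\xi+\lambda B(u),u\ra\ge\nu\varphi(u)\quad\mbox{for }
[u,\xi]\in\partial\varphi,\ 0\le\lambda\le1,$$
which gives (S1) with $\bar\lambda=1$. By homogeneity, $2^ny$ solves (CP)
with $\lambda=1$ and $f=0$ for every $n\ge0$.
\end{proof}

\begin{remark}
{\rm For $V=L^p(\Omega)$ with $\Omega$ bounded and $p>2$, one may take
$\varphi(u)=\frac1p\int_\Omega|\nabla u|^p$ on $W^{1,p}_0(\Omega)$, and let
$W$ be spanned by three test functions with disjoint supports. So (S1) does
not imply dissipativity even for $|u_t|^{p-2}u_t-\Delta_pu+B(u)=0$, with a
nonlocal $B$.}
\end{remark}

\section{Application to a generalized Allen-Cahn equation}\label{S:app}

Let $\Omega\subset\R^d$ be a bounded smooth domain. Following
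\cite[\S6.2]{A2}, we consider a non-gradient variant of Gurtin's equation
\cite{Gu},
\begin{equation}\label{AC}
 |u_t|^{p-2}u_t-\Delta u+\partial j(u)+\lambda h(x,u,\nabla u)\ni f,
 \qquad u|_{\partial\Omega}=0 .
\end{equation}
Here $j:\R\to[0,\infty]$ is convex and lower semicontinuous, with $j(0)=0$
and $j(r)\ge c|r|^\sigma-C$ for some $\sigma>1$. The Carath\'eodory function
$h$ satisfies
$$|h(x,r,{\bf p})|\le C\big(|r|^{\gamma_1}+|{\bf p}|^{\gamma_2}\big)+h_0(x),
\qquad\gamma_1,\gamma_2\ge0,\quad h_0\in L^{p'}(\Omega).$$
We assume $2\le p<\max\{2^*,\sigma\}$, where $2^*=2d/(d-2)_+$. We take
$V=L^p(\Omega)$, $\psi=|\cdot|^p/p$, $B(u)=h(\cdot,u,\nabla u)$ and
$$\varphi(u)=\int_\Omega\Big(\frac12|\nabla u|^2+j(u)\Big)dx
\quad\mbox{on }H^1_0(\Omega)\cap V,$$
with $\varphi=\infty$ elsewhere.

\begin{theorem}\label{T:app}
Let $f\in L^{p'}(\Omega)$ and $s=\max\{\sigma,2\}$. The solutions of
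\eqref{AC} form a generalized semiflow in $X$ with a global attractor in each
of the following cases:
\begin{enumerate}
\item[\rm (i)] $\gamma_1<s-1$, $\gamma_2<2/s'$, and $\lambda\ge0$ is
arbitrary;
\item[\rm (ii)] $\gamma_1\le s-1$, $\gamma_2\le2/s'$, $(s-1)(d-2p')<d$, and
$\lambda L_B<1/\Lambda_p$, where $L_B$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $H^1_0\cap L^\sigma$ is compactly embedded in $L^p$, and so
($\Phi$) holds. Let $[u,\xi]\in\partial\varphi$. We first recall the standard
argument showing that
\begin{equation}\label{split}
 \xi=-\Delta u+\zeta,\qquad\zeta\in\partial j(u)\ \mbox{a.e.},\qquad
 \|\zeta\|_{p'}\le\|\xi\|_{p'} .
\end{equation}
Let $j_\mu$ be the Moreau envelope of $j$, and let $u_\mu$ minimize
$$w\mapsto\int_\Omega\Big(\frac12|\nabla w|^2+j_\mu(w)+\frac1p|w-u|^p-\xi w\Big)dx .$$
As $\mu\downarrow0$, these functionals increase to one whose only minimizer
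is $u$. By the compact embedding $H^1_0\hookrightarrow L^2$ and lower
semicontinuity, $u_\mu\rightharpoonup u$; comparison of the minimal values
then gives $u_\mu\to u$ in $L^p$. Hence
$\xi_\mu:=-\Delta u_\mu+j_\mu'(u_\mu)$ tends to $\xi$ in $L^{p'}$. Test this
identity with $(\epsilon+j_\mu'(u_\mu)^2)^{(p'-2)/2}j_\mu'(u_\mu)$, which is
a non-decreasing Lipschitz function of $u_\mu$, and let $\epsilon\to0$. We
get $\|j_\mu'(u_\mu)\|_{p'}\le\|\xi_\mu\|_{p'}$. A weak limit $\zeta$ of
$j_\mu'(u_\mu)$ satisfies \eqref{split}.

In particular, (CP) coincides with \eqref{AC}. Since
$|\zeta|\ge c|u|^{\sigma-1}-C$, \eqref{split} and elliptic regularity
\cite[Theorem 9.15 and Lemma 9.17]{GT} give
$$\|u\|_{W^{2,p'}}+\|u\|_{(s-1)p'}^{s-1}\le C\big(\|\xi\|_{p'}+1\big).$$
By the Gagliardo-Nirenberg inequality,
$$\|\nabla u\|_{2p'/s'}\le C\|u\|_{W^{2,p'}}^{1/2}\|u\|_{(s-1)p'}^{1/2}
\le C\big(\|\xi\|_{p'}+1\big)^{s'/2}.$$
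Therefore
\begin{equation}\label{crit}
 \big\||u|^{s-1}+|\nabla u|^{2/s'}\big\|_{p'}\le C\big(\|\xi\|_{p'}+1\big).
\end{equation}
This shows $L_B<\infty$ in case (ii). By Young's inequality, it shows $L_B=0$
in case (i).

Let $u_n\to u$ in $K_R$. Then $(u_n)$ is bounded in $W^{2,p'}$, so
$(u_n,\nabla u_n)\to(u,\nabla u)$ in measure. The functions $|B(u_n)|^{p'}$
are uniformly integrable. In case (i) this follows from \eqref{crit}. In case
(ii) it holds because the condition on $d$ makes $W^{2,p'}$ compactly
embedded in $L^{(s-1)p'}\cap W^{1,2p'/s'}$. By Vitali's theorem,
$B(u_n)\to B(u)$ in $L^{p'}$, and (B) holds. Theorem \ref{T:main} and
Proposition \ref{P:value} complete the proof.
\end{proof}

\begin{remark}
{\rm The corresponding result \cite[Theorem 6.7]{A2} requires a single-valued
$\partial j$, together with $p\le\sigma$, $\gamma_1\le\sigma/p'$ and
$\gamma_2\le2/p'$. It also requires a small $\lambda$ if equality holds in
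one of the last two conditions. For $p<\sigma$, this whole range lies in case
(i), so no smallness is needed. For $p=\sigma$, it is covered by (i) and
(ii). For example, if $p=3$ and $\sigma=6$, the range $\gamma_1\le4$,
$\gamma_2\le4/3$ is enlarged to $\gamma_1<5$, $\gamma_2<5/3$. The case
$p>\sigma$ is not covered by that result.}
\end{remark}

\end{document}
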